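# A short proof for online time-windows TSP with predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chawla and Christou proved that online time-windows TSP with predictions has a polynomial-time $O(\Lambda\rho^2\log\min(D,L_{\max}))$-competitive algorithm. Here $\Lambda$ and $\rho$ are the location and reward errors, $D$ is the diameter, and $L_{\max}$ is the length of the longest window. We give a short proof built from one greedy argument, one colouring of the optimal solution, and a longest-path computation. Its only outside ingredient is a constant-factor approximation for orienteering without time windows. The proof also divides the argument of the logarithm by the length of the shortest window.

## 1. The theorem

Let $G$ be a connected undirected graph with integer edge lengths, shortest-path distance $\ell$, and diameter $D$. (If the diameter is $0$, put $D=1$.) There are $n$ requests. Request $i$ has a vertex $v_i$, a window $[r_i,d_i]$ with integers $0\le r_i<d_i$, and a reward $\pi_i>0$. It is revealed at time $r_i$.

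A server starts at time $0$ at a vertex of its choice, moves at unit speed, and may wait at vertices. It earns $\pi_i$, once, by devoting a unit step $[t,t+1]\subseteq[r_i,d_i]$ at $v_i$ to request $i$. Each request needs its own step, as in the proof in [CC]. The appendix shows that this convention is necessary. We write $\mathrm{OPT}$ for the best reward in hindsight.

In advance, the algorithm receives $G$, an integer $\Lambda\ge0$, and $n$ predictions $(v_i',[r_i',d_i'],\pi_i')$ of the same form as requests. Our notation gives a request and its prediction the same index, but this matching is hidden from the algorithm. Let $L_{\min}$ and $L_{\max}$ be the least and greatest length of a true or predicted window. The hypothesis is that, for every $i$,

$$
\ell(v_i,v_i')\le\Lambda\le\frac{L_{\min}-1}{4},\qquad
|r_i-r_i'|,\ |d_i-d_i'|\le\frac{L_{\min}}2,\qquad
\frac1\rho\le\frac{\pi_i'}{\pi_i}\le\rho. \tag{1}
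$$

**Theorem.** There is a randomized polynomial-time online algorithm whose expected reward on every instance satisfying (1) is at least

$$
\frac{\mathrm{OPT}}{O\!\left((\Lambda+1)\,\rho^2\,\log\!\Big(2+\dfrac{\min(D,L_{\max})}{L_{\min}}\Big)\right)}.
$$

The algorithm does not need to know $\rho$ or $L_{\min}$.

### Previous work

The main theorem of Chawla and Christou [CC] gives the ratio $O(\Lambda\rho^2\log\min(D,L_{\max}))$ under hypothesis (1), with each factor understood to be at least $1$. Since $L_{\min}\ge1$, the theorem above contains it. I know of no better bound and no other proof.

Their proof, in its arXiv version, chains four lemmas:

1. Lengthen the service times.
2. Pass from the true optimum to the predicted optimum.
3. Approximate the predicted optimum.
4. Convert the resulting walk into an online one.

The third lemma rests on four more. Altogether the proof has three separate early/on-time/late case analyses and two greedy analyses. It imports approximation algorithms for three problems: orienteering, time-windows TSP, and throughput scheduling.

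### What is new

The proof below has three short lemmas and imports only orienteering.

- One online procedure (Lemma 1) handles both prediction errors and windows longer than the diameter. It replaces the two greedy analyses.
- One colouring (Lemma 3) turns the true optimum directly into a plan on the predicted vertices. No intermediate optima are compared.
- That plan lies on a time grid of polynomial size, so a longest-path computation finds a comparable one. No time-windows algorithm or scheduling algorithm is needed, and large service times need no separate case.

The sharper logarithm is a by-product.

Several ideas are borrowed. Reserving $2\Lambda+1$ time units for a detour, thinning the optimum to pay for them, and shifting time at random come from [CC]. Cutting time into phases, shifting a solution between phases, and joining orienteering paths come from offline work [BBCM, FW, CKP], where a ratio $O(\log(2L_{\max}/L_{\min}))$ is known for a free starting point. Repeated orienteering for long windows is due to Azar and Vardi [AV]. The greedy inequality is the classical one of [FNW].

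## 2. The only tool

**Fact (point-to-point orienteering [BBCM, CKP, FS]).** There are an absolute constant $\alpha\ge1$ and a polynomial-time algorithm with the following guarantee. Given an undirected graph with nonnegative edge lengths and vertex prizes, vertices $a,b$, and a budget $T\ge\ell(a,b)$, it finds an $a$–$b$ walk of length at most $T$ whose vertices carry at least $1/\alpha$ of the largest possible total prize.

Put $S=2\Lambda+1$. A *leg* $(a,s,b,t)$ is a commitment to be at vertex $a$ at time $s$ and at vertex $b$ at time $t$. Here $s<t$ are integers with $t-s\ge\ell(a,b)$.

- A set $X$ of **requests fits** the leg if some $a$–$b$ walk of duration at most $t-s$ makes a separate stop of length $1$ at $v_i$ for each $i\in X$.
- A set $X$ of **predictions fits** the leg if the same holds with stops of length $S$ at the vertices $v_i'$.

Both definitions ignore windows. *If a set of predictions fits a leg, then so do the corresponding requests.* Indeed, $S$ time units suffice to go from $v_i'$ to $v_i$, stop for one step, and return.

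Among given requests, or given predictions, the Fact finds a fitting subset with at least $1/\alpha$ of the largest possible reward. To apply it, put each reward on its own new leaf, attached by an edge half as long as the stop. We call this *orienteering on the leg*.

We write $\pi(X)$ and $\pi'(X)$ for the total true and predicted reward of $X$.

## 3. Proof of the theorem

### Following a plan

For a positive integer $K$, *phase $q$* is the interval $[qK,(q+1)K]$. Every interval with integer endpoints and length at least $2K-1$ contains a phase.

A *$K$-plan* is a sequence of legs, each inside a phase and at most one per phase, with enough time to travel from the end of each leg to the start of the next. It is executed online as follows.

> **Follow.** Draw $c$ uniformly from $\{-4,\dots,12\}$ and shift the whole plan in time by $cK$. Discard the legs in negative phases, and travel along the others. At the start of each leg, call a request *available* if it is unserved and its window contains the leg's current phase. Run orienteering on the leg with the available requests, and serve the set it returns.

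Available requests have already been revealed, and they stay open throughout the leg. So this is a valid online algorithm.

**Lemma 1.** Fix a $K$-plan and pairwise disjoint sets of requests $X_q$, one for each phase $q$ that has a leg. Suppose that $X_q$ fits that leg, and that the window of each $i\in X_q$ contains one of the phases $q-4,\dots,q+12$. Then Follow earns, in expectation, at least

$$\frac{1}{17(1+\alpha)}\sum_q\pi(X_q).$$

*Proof.* Fix $c$. Let $Z_q$ consist of the requests in $X_q$ whose windows contain phase $q+c$. It is empty if the leg is discarded. Let $A_q$ be the set served on the leg that was moved from phase $q$, and let $A=\bigcup_qA_q$.

The set $Z_q\setminus A$ fits this leg and is available at its start. Therefore $\pi(Z_q\setminus A)\le\alpha\,\pi(A_q)$. Summing over $q$,

$$\sum_q\pi(Z_q)\le\pi(A)+\sum_q\pi(Z_q\setminus A)\le(1+\alpha)\,\pi(A).$$

Each $i\in X_q$ belongs to $Z_q$ for at least one of the $17$ values of $c$. Taking expectations finishes the proof. ∎

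### Scales

The *scale* $K_i$ is the least $K\in\{S,2S,4S,\dots\}$ with $d_i'-r_i'\le8K$. It depends only on the prediction, but it controls the true window:

$$
d_i-r_i\ge2K_i-1,\qquad [r_i,d_i]\subseteq[r_i'-4K_i,\ r_i'+12K_i]. \tag{2}
$$

If $K_i=S$, the inequality holds because $L_{\min}\ge4\Lambda+1=2S-1$. Otherwise it follows from

$$4K_i<d_i'-r_i'\le d_i-r_i+L_{\min}\le2(d_i-r_i).$$

The inclusion holds because each endpoint moves by at most $L_{\min}/2\le(d_i'-r_i')/2\le4K_i$.

Call request $i$ *long* if $K_i\ge3D$. Fix an optimal solution. Among the requests it serves, let $O_{\rm long}$ be the long ones and $O_K$ those of scale $K$. We give one plan for all long requests and one plan for each smaller scale.

### Long requests

**Lemma 2.** Let $K=3D$ and fix any vertex $o$. On the plan with legs $(o,qK,o,(q+1)K)$ for all $q\ge0$, Follow earns $\Omega(\pi(O_{\rm long}))$ in expectation.

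*Proof.* Cut phase $q$ into three intervals of length $D$. Choose the one in which the optimum earns the most from long requests, and let $X_q$ be the long requests it serves there. Then $\sum_q\pi(X_q)\ge\pi(O_{\rm long})/3$.

The set $X_q$ fits its leg: go from $o$ to its first request, copy the optimum through its last request, and return to $o$. Each of these three parts takes time at most $D$.

The window of each $i\in X_q$ contains a step of phase $q$ and, by (2), has length at least $2K-1$. So it contains one of the phases $q-1,q,q+1$. Now apply Lemma 1. ∎

### Requests of one scale

**Lemma 3.** For each scale $K$, one can compute from the predictions, in polynomial time, a $K$-plan on which Follow earns $\Omega\big(\pi(O_K)/(S\rho^2)\big)$ in expectation.

*Proof.* Group the predictions of scale $K$ into disjoint batches

$$B_q=\{\,i:\ K_i=K,\ \lfloor r_i'/K\rfloor=q\,\}.$$

By (2), the true window of each $i\in B_q$ lies in $[(q-4)K,(q+13)K]$ and contains one of the phases $q-4,\dots,q+12$.

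**The plan.** Let $m$ be the least power of two with $m\ge n$, and put $g=\max(S,K/m)$. Then $g$ is an integer dividing $K$, and $K/g\le m$.

A *candidate* is a leg in some phase $q$ whose two vertices lie in $\{v_i':i\in B_q\}$ and whose two times are multiples of $g$. There are $O(n^4)$ candidates in total. Run orienteering on each candidate with the predictions in its batch $B_q$. Define its *weight* as the predicted reward of the set returned.

Draw an arc from one candidate to another if the second is in a later phase and can be reached in time from the first. Paths in this acyclic graph are $K$-plans. Our plan is a path of maximum total weight $W$.

The sets $X_q\subseteq B_q$ returned for its legs, read as sets of true requests, satisfy the hypotheses of Lemma 1. Their total true reward is at least $W/\rho$. It therefore suffices to prove

$$W\ge\frac{\pi(O_K)}{54\,\alpha\,S\rho}. \tag{3}$$

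**Colouring the optimum.** Number the requests of $O_K$ as $1,2,\dots$ in order of service, and let $[t_i,t_i+1]$ be the step that serves $i$. Since each service takes a step,

$$t_j-t_i\ge\ell(v_i,v_j)+(j-i)\qquad\text{for } i<j.$$

Let $s_i$ be $t_i+iK/m$ rounded down to a multiple of $g$. If $j-i\ge3S$, then $(j-i)(1+K/m)\ge3g$. Using also $2\Lambda<g$, we get

$$
s_j-s_i\ \ge\ \ell(v_i,v_j)+3g-g\ \ge\ \ell(v_i',v_j')+g. \tag{4}
$$

Thus, of the $3g$ spare time units, one $g$ pays for rounding, one pays for moving to the predicted vertices, and one is left for a stop.

For $i\in O_K\cap B_q$ we have $(q-4)K\le t_i<(q+13)K$ and $0<iK/m\le K$. Since $g$ divides $K$, the interval $[s_i,s_i+g]$ lies in a single phase $q+e_i$, with $e_i\in\{-4,\dots,13\}$. Give request $i$ the colour

$$(\,i\bmod 3S,\ e_i\,).$$

There are at most $3S\cdot18=54S$ colours. So some colour class $Y$ has $\pi(Y)\ge\pi(O_K)/(54S)$. Let $e$ be its common value of $e_i$.

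By (4), a single walk can stop at $v_i'$ during $[s_i-eK,\ s_i-eK+g]$ for every $i\in Y$. Its stops in phase $q$ are exactly those for $Y\cap B_q$. When this set is nonempty, the stretch from the start of its first stop to the end of its last stop is a candidate. The predictions $Y\cap B_q$ fit this candidate because $g\ge S$, so its weight is at least $\pi'(Y\cap B_q)/\alpha$.

These candidates form a path. Hence $W\ge\pi'(Y)/\alpha\ge\pi(Y)/(\alpha\rho)$, which proves (3). ∎

### The algorithm

Take the plan of Lemma 2, together with the plan of Lemma 3 for each scale $K<3D$ that occurs among the predictions. Choose one of these $N$ plans uniformly at random and run Follow on it.

The set $O_{\rm long}$ and the sets $O_K$ with $K<3D$ partition the requests served by the optimum. By Lemmas 2 and 3, the expected reward is

$$\Omega\!\left(\frac{\mathrm{OPT}}{N\,S\rho^2}\right).$$

By the definition of scale and by (2), every occurring scale $K<3D$ satisfies $L_{\min}/8\le K\le\min(3D,L_{\max})$. Distinct scales differ by a factor of at least $2$, so

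$$N=O\!\left(\log\Big(2+\frac{\min(D,L_{\max})}{L_{\min}}\Big)\right).$$

Finally, the total computation is polynomial even when numbers are written in binary. A plan from Lemma 3 has at most $n$ legs. On the plan of Lemma 2, the server simply waits at $o$ until a phase has an available request. Any single request fits such a leg, so each orienteering call serves a new request, and there are at most $n$ calls. This proves the theorem. ∎

## Appendix: why each request needs its own step

This appendix is not used in the proof. The introduction of [CC] requires one unit of service time at each served request, and their proof uses a separate unit for each. Their formal definition of covering could also be read as letting one step serve all open requests at a vertex. The two readings agree when requests at the same vertex never overlap in time. In general, under the second reading, no ratio depending only on $\Lambda,\rho,D,L_{\max}$ is possible.

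To see this, take $k\ge2$ hubs, joined pairwise by edges of length $10$. Attach $k$ leaves to each hub by unit edges. At the $j$-th leaf of each hub, predict a request with window $[1,6]$ and reward $k+j$. The true requests are as predicted, except that those of one uniformly random hub appear at the hub itself. Hypothesis (1) holds with $\Lambda=\rho=1$, $L_{\min}=L_{\max}=5$, and $D=12$.

If one step could serve all requests at that hub, then $\mathrm{OPT}\ge k^2$. An online server's position at time $1$ is independent of the chosen hub and lies within distance $4$ of at most one hub. So it reaches the chosen hub in time with probability at most $1/k$. It also serves at most five leaves. Its expected reward is therefore at most $2k^2/k+5\cdot2k=12k$, and the ratio grows without bound.
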